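\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large \textbf{A short proof of the total variation bound for polynomial
variations of stationary Gaussian processes}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent \textbf{Abstract:} Es-Sebaiy and Viens bounded the total variation
distance between a polynomial variation of a stationary Gaussian sequence and
the normal law by the fourth root of the fourth cumulant of the quadratic
variation. We derive their theorem from a stronger inequality, valid for all
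Gaussian vectors with unit variances and all polynomials, whose proof takes
under a page and uses no Malliavin calculus. The theorem tacitly requires the
second Hermite coefficient of the polynomial to be non-zero, and we show that
it is false without this condition.

\section{Introduction}

Empirical averages of polynomials are among the simplest estimators for the
parameters of a Gaussian time series. Their asymptotic normality goes back to
Breuer and Major \cite{BM}, while the known total variation rates rest on
fairly heavy computations on Wiener space. The purpose of this note is to show
that one such rate, the main general theorem of Es-Sebaiy and Viens
\cite[Theorem 4]{EV}, follows from an elementary argument in which the
correlations are handled through a single eigenvalue.

\subsection{Context and general ideas}

Three existing approaches are related to ours.

\begin{itemize}
\item The chaos-by-chaos approach of \cite{NPP}, which is the one followed in
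\cite{EV}. The statistic is written as a sum of multiple Wiener integrals.
Every pair of these is treated with the product formula, and each resulting
contraction is compared with the quadratic one.

\item The shift approach of Nualart and Zhou \cite{NZ}, Nourdin, Peccati and
Yang \cite{NPY}, and Nourdin, Nualart and Peccati \cite{NNP}. One integration
by parts leads to the variance of an explicit double sum. This variance is then
bounded by fourfold sums of absolute correlations, using further integrations
by parts or Gebelein's inequality. The method covers non-polynomial functions,
and its rates are optimal in several cases. Its bounds do not directly give
that of \cite{EV}, since the fourth cumulant is a signed sum of correlations.

\item The second-order Poincar\'{e} inequalities of Chatterjee \cite{Ch},
extended in \cite{NPR} and \cite{Vi}. These apply the Poincar\'{e} inequality
to the variable produced by Stein's method. To use them, one must estimate
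fourth moments of a random gradient and of the operator norm, or the
contractions, of a random Hessian.
\end{itemize}

We take the double sum from \cite{NZ, NPY}, and the idea of applying the
Poincar\'{e} inequality to it from \cite{Ch}. Our contribution is the way the
argument ends.

\begin{itemize}
\item Each partial derivative of the double sum consists of two products, and
in each product one factor depends on \emph{a single coordinate}. Conditioning
and the Cauchy--Schwarz inequality remove this factor at the cost of a constant
(Lemma \ref{remove}).

\item Only two-point covariances remain, and they add up to at most a constant
times the variance of the statistic. No contractions, fourfold sums, random
matrix norms or hypercontractivity are needed.
\end{itemize}

\subsection{Summary of results}

Let $F_{f_q,n}(Z)$ be the standardized version of $\sum_{i<n}f_q(Z_i)$, where
$Z$ is a centered stationary Gaussian sequence, $f_q$ is an even polynomial of
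degree $q$, and $f_2(x)=x^2$. Let $N$ be standard normal.

\begin{itemize}
\item For any polynomial and any Gaussian vector with unit variances, the
distance of the standardized sum to $N$ is at most $C\lambda/\sigma$. Here
$\lambda$ is the largest eigenvalue of the covariance matrix, $\sigma^2$ is the
variance of the sum, and $C$ is explicit and depends only on the polynomial
(Theorem \ref{general}).

\item In a few lines this gives, in Theorem \ref{main},
\begin{equation}
d_{TV}\left(F_{f_q,n}(Z),N\right)\leq
C\,\kappa_4\left(F_{f_2,n}(Z)\right)^{1/4},  \label{preview}
\end{equation}
with $C$ depending only on $f_q$ and $E[Z_0^2]$. The bound in
\cite[Theorem 4]{EV} is the larger quantity
$C(\sqrt{\kappa_4}+\kappa_4)^{1/2}$. We also prove the estimate of $\kappa_4$
which forms the second half of that theorem.

\item In (\ref{preview}) the second Hermite coefficient $d_2$ of $f_q$ is
assumed to be non-zero. This assumption is not displayed in \cite{EV}, but the
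last step of the proof there needs it, when the variance for $f_q$ is bounded
below by the variance for $f_2$. It cannot be dropped: for the fourth Hermite
polynomial, both (\ref{preview}) and the resulting central limit theorem can
fail (Proposition \ref{counter}). Theorem \ref{main} includes the bounds which
remain true when $d_2=0$.
\end{itemize}

Section \ref{tools} lists the classical facts we use. Section \ref{variations}
contains the two theorems, their complete proofs, and examples. The
counterexample, on which nothing else depends, is constructed in the Appendix
(Section \ref{appendix}).

\section{Elements of Gaussian analysis\label{tools}}

Let $X=(X_0,\ldots,X_{n-1})$ be a centered Gaussian vector with unit variances.
Its covariance matrix $R$ may be singular, and $\lambda$ denotes the largest
eigenvalue of $R$. For a function $h$ of one variable, $h(X)$ is the vector
with coordinates $h(X_i)$. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$
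for the Euclidean norm and inner product, and
$d_{TV}(F,N)=\sup_A|P[F\in A]-P[N\in A]|$, the supremum being over Borel sets.
For a centered variable $Y$, we set $\kappa_4(Y)=E[Y^4]-3E[Y^2]^2$. The
following textbook facts can be found in \cite[Chapters 1--3]{NP-book}.

\begin{itemize}
\item \emph{Hermite polynomials.} The monic Hermite polynomials satisfy
$H_k'=kH_{k-1}$, $H_k=xH_{k-1}-H_{k-1}'$, and
\begin{equation}
E[H_k(X_i)H_l(X_j)]=\mathbf{1}_{k=l}\,k!\,(R_{ij})^k.  \label{hermite}
\end{equation}
In particular, for $k\geq1$, the sum $s_k:=\sum_{i,j}(R_{ij})^k$ is
non-negative, because $k!\,s_k$ is the variance of $\sum_iH_k(X_i)$.

\item \emph{Integration by parts and the Poincar\'{e} inequality.} If
$\Phi\in C^1(\mathbb{R}^n)$ has a gradient of polynomial growth, then
\begin{eqnarray}
E[X_i\Phi(X)] &=&\sum_jR_{ij}E[\partial_j\Phi(X)],  \label{ibp} \\
\Var\Phi(X) &\leq &\lambda\,E|\nabla\Phi(X)|^2.  \label{poincare}
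\end{eqnarray}
Both follow from the case of a standard Gaussian vector $\xi$ by writing
$X=R^{1/2}\xi$.

\item \emph{Stein's bound.} For any integrable random variable $F$,
\begin{equation}
d_{TV}(F,N)\leq\sup\left\{\left|E[\phi'(F)-F\phi(F)]\right|:
\phi\in C^1(\mathbb{R}),\ \|\phi'\|_\infty\leq2\right\}.  \label{stein}
\end{equation}
\end{itemize}

\section{Polynomial variations of Gaussian processes\label{variations}}

\subsection{General case}

Fix an integer $q\geq1$ and put $\Lambda:=\sum_{k<q}H_k^2/k!$. The next lemma
is the usual Christoffel-function bound for polynomials, applied in one
direction only.

\begin{lemma}
\label{remove}If $W$ is a polynomial in $X$ of degree less than $q$, then for
every $i$ and every polynomial $h$ of one variable,
\begin{equation*}
E\left[h(X_i)^2W^2\right]\leq E\left[h(N)^2\Lambda(N)\right]E\left[W^2\right].
\end{equation*}
\end{lemma}

\begin{proof}
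The vector $Y=(X_j-R_{ij}X_i)_j$ is independent of $X_i$, and we can write
$W=\sum_{k<q}a_k(Y)H_k(X_i)/\sqrt{k!}$ with polynomials $a_k$. Then
$E[W^2]=E\sum_ka_k(Y)^2$ by (\ref{hermite}), and
$W^2\leq\Lambda(X_i)\sum_ka_k(Y)^2$ by the Cauchy--Schwarz inequality. Multiply
the latter by $h(X_i)^2$ and take expectations.
\end{proof}

Given a polynomial $f=\sum_{k=1}^qc_kH_k$, define
\begin{equation*}
g:=\sum_{k=1}^qc_kH_{k-1},\qquad
K:=E\left[\left(g'(N)^2+f''(N)^2\right)\Lambda(N)\right],\qquad
C_f:=\sqrt{8(q+1)K}.
\end{equation*}
Thus $f=xg-g'$. By (\ref{hermite}), the centered sum $S:=\sum_if(X_i)$ has
variance
\begin{equation}
\sigma^2=\sum_{k=1}^qk!\,c_k^2s_k.  \label{variance}
\end{equation}

\begin{theorem}
\label{general}If $\sigma>0$, then
$d_{TV}(S/\sigma,N)\leq C_f\,\lambda/\sigma$.
\end{theorem}

\begin{proof}
Let $F=S/\sigma$ and $\Gamma=\langle g(X),Rf'(X)\rangle$. For $\phi$ as in
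(\ref{stein}), applying (\ref{ibp}) to $g(X_i)\phi(F)$ gives
\begin{equation*}
E[F\phi(F)]=\frac1\sigma\sum_iE\left[\left(X_ig(X_i)-g'(X_i)\right)\phi(F)\right]
=\frac1{\sigma^2}E[\Gamma\phi'(F)].
\end{equation*}
The choice $\phi(x)=x$ shows that $E\Gamma=\sigma^2$. Hence, by (\ref{stein}),
\begin{equation}
d_{TV}(F,N)\leq2E\left|1-\Gamma/\sigma^2\right|
\leq2\sigma^{-2}\sqrt{\Var\Gamma}.  \label{step1}
\end{equation}

The partial derivatives of $\Gamma$ are
\begin{equation*}
\partial_i\Gamma=g'(X_i)\,(Rf'(X))_i+f''(X_i)\,(Rg(X))_i,
\end{equation*}
where $(Rf'(X))_i$ and $(Rg(X))_i$ have degree less than $q$. Using in turn
(\ref{poincare}), Lemma \ref{remove}, and the inequality
$|Rv|^2\leq\lambda\langle v,Rv\rangle$, we get
\begin{eqnarray*}
\Var\Gamma &\leq &\lambda\sum_iE\left[(\partial_i\Gamma)^2\right]
\ \leq\ 2K\lambda\,E\left[|Rf'(X)|^2+|Rg(X)|^2\right] \\
&\leq &2K\lambda^2\,E\left[\langle f'(X),Rf'(X)\rangle
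+\langle g(X),Rg(X)\rangle\right].
\end{eqnarray*}
By (\ref{hermite}), the last expectation equals
$\sum_k(k+1/k)\,k!\,c_k^2s_k$. This is at most $(q+1)\sigma^2$, by
(\ref{variance}) and because $s_k\geq0$. Substituting in (\ref{step1}) finishes
the proof.
\end{proof}

\subsection{Asymptotic distribution in the stationary case}

We adopt the notation of \cite{EV}. Let $Z=(Z_k)_{k\in\mathbb{Z}}$ be a
centered stationary Gaussian sequence with covariance $r_Z(k)=E[Z_0Z_k]$, where
$r_Z(0)>0$. For even $q\geq2$, consider
\begin{equation*}
f_q(x)=\sum_{k=0}^{q/2}d_{2k}H_{2k}\left(x/\sqrt{r_Z(0)}\right),\qquad d_q\neq0,
\end{equation*}
and reserve the symbol $f_2$ for $f_2(x)=x^2$. Omitting the argument $Z$, set
\begin{equation*}
U_{f_q,n}=\frac1{\sqrt n}\sum_{i=0}^{n-1}\left(f_q(Z_i)-Ef_q(Z_0)\right),
\qquad F_{f_q,n}=\frac{U_{f_q,n}}{\sqrt{E[U_{f_q,n}^2]}}.
\end{equation*}
From now on $X_i=Z_i/\sqrt{r_Z(0)}$ and $f=\sum_{k=1}^{q/2}d_{2k}H_{2k}$, so
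that $S=\sqrt n\,U_{f_q,n}$. The constant $C_f$ depends only on $f_q$ and
$r_Z(0)$. Since $s_q\geq n$ for even $q$, formula (\ref{variance}) shows that
\begin{equation}
\sigma^2\geq2d_2^2s_2\qquad\text{and}\qquad\sigma^2\geq d_q^2\,n>0.
\label{lower}
\end{equation}

\begin{theorem}
\label{main}The following statements hold for all $n\geq1$.

(1) If $d_2\neq0$, then, with no condition on $r_Z$,
\begin{equation*}
d_{TV}(F_{f_q,n},N)\leq\frac{C_f}{|d_2|}\,\kappa_4(F_{f_2,n})^{1/4}
\leq\frac{C_f}{|d_2|}\sqrt{\sqrt{\kappa_4(F_{f_2,n})}+\kappa_4(F_{f_2,n})}.
\end{equation*}
In particular, $\kappa_4(F_{f_2,n})\to0$ implies that $F_{f_q,n}$ is
asymptotically normal.

(2) Whatever the value of $d_2$,
\begin{equation*}
d_{TV}(F_{f_q,n},N)\leq\frac{C_f}{r_Z(0)}
\left(\frac{E[U_{f_2,n}^2]}{E[U_{f_q,n}^2]}\right)^{1/2}
\kappa_4(F_{f_2,n})^{1/4}.
\end{equation*}
Under the Breuer--Major condition
$u:=2\sum_{j\in\mathbb{Z}}r_Z(j)^2<\infty$, the ratio in parentheses is at most
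$u/d_q^2$.

(3) The fourth cumulant satisfies
\begin{equation*}
\kappa_4(F_{f_2,n})=\frac{\kappa_4(U_{f_2,n})}{\left(E[U_{f_2,n}^2]\right)^2}
\leq\frac{48\left(\sum_{|j|<n}|r_Z(j)|^{4/3}\right)^3}
{n\left(E[U_{f_2,n}^2]\right)^2}.
\end{equation*}
\end{theorem}

\begin{proof}
If $\lambda_j$ are the eigenvalues of $R$, then $\sum_i(X_i^2-1)$ has the law
of $\sum_j\lambda_j(\xi_j^2-1)$ with independent standard normal $\xi_j$. Each
$\xi_j^2-1$ has variance $2$ and fourth cumulant $48$, and $\tr R^2=s_2$.
Therefore
\begin{equation}
E[U_{f_2,n}^2]=\frac{2r_Z(0)^2s_2}{n},\quad
\kappa_4(U_{f_2,n})=\frac{48r_Z(0)^4\tr R^4}{n^2},\quad
\kappa_4(F_{f_2,n})=\frac{12\tr R^4}{s_2^2}.  \label{quadratic}
\end{equation}
As $\lambda^4\leq\tr R^4$, Theorem \ref{general} yields
\begin{equation*}
d_{TV}(F_{f_q,n},N)\leq C_f\,\frac{\sqrt{2s_2}}{\sigma}\,
\kappa_4(F_{f_2,n})^{1/4}.
\end{equation*}
This is the bound in point (2). The first inequality in (\ref{lower}) turns it
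into point (1). The second one, together with $E[U_{f_2,n}^2]\leq u$, gives the
last claim of point (2).

For point (3) we use Young's convolution inequality, as in \cite{BBNP}. With
$a(j)=|r_Z(j)|\mathbf{1}_{|j|<n}$, we have
$r_Z(0)^2|(R^2)_{ij}|\leq(a*a)(i-j)$. Hence
\begin{equation*}
r_Z(0)^4\tr R^4=r_Z(0)^4\sum_{i,j}\left((R^2)_{ij}\right)^2
\leq n\|a*a\|_{\ell^2}^2\leq n\|a\|_{\ell^{4/3}}^4,
\end{equation*}
and (\ref{quadratic}) concludes.
\end{proof}

The hypothesis in point (1) is not a limitation of the method.

\begin{proposition}
\label{counter}There is a centered stationary Gaussian sequence $Z$ with
$r_Z(0)=1$ such that $\kappa_4(F_{f_2,n})\to0$, although $F_{H_4,n}$ does not
converge in law to $N$. Thus for $f_4=H_4$, the bounds in point (1) hold with
no finite constant in place of $C_f/|d_2|$, even one depending on the whole law
of $Z$.
\end{proposition}

\begin{proof}
See the Appendix.
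\end{proof}

\subsection{Examples}

Passing from $\lambda$ to $\tr R^4$ can lose information. Theorem
\ref{general} and (\ref{lower}) give directly
$d_{TV}(F_{f_q,n},N)\leq C_f\lambda/(|d_q|\sqrt n)$, for any value of $d_2$.

\begin{itemize}
\item If $Z$ has a bounded spectral density, then $\lambda$ is bounded in $n$,
and we obtain the Berry--Esseen rate $n^{-1/2}$. The cumulant bound cannot give
more than $n^{-1/4}$, since $\kappa_4(F_{f_2,n})\geq12/n$ by
(\ref{quadratic}).

\item If $r_Z(k)=O(|k|^{2H-2})$ with $1/2<H<3/4$, bounding $\lambda$ by the
largest absolute row sum of $R$ gives the rate $n^{2H-3/2}$. For $H<5/8$ this
improves the rate $n^{-1/4}$ found in \cite{EV}. In this long-memory range, the
longer arguments of \cite{NZ, NNP} give still better rates.
\end{itemize}

\section{Appendix\label{appendix}}

For a real even sequence $t$ on $\mathbb{Z}$, let $M_n(t)$ be the matrix
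$(t(i-j))_{0\leq i,j<n}$, let $\lambda_n(t)$ be its largest eigenvalue, and put
\begin{equation*}
\|t\|_{p,n}:=\Big(n^{-2}\sum_{0\leq i,j<n}|t(i-j)|^p\Big)^{1/p}.
\end{equation*}
We call $t$ a covariance if every $M_n(t)$ is positive semidefinite. The
example is a sum of the following building blocks, in each of which many
frequencies carry equal weight.

\begin{lemma}
\label{block}Let $m\geq1$ be an integer, $P=4^{m+2}$, and let $L$ be a positive
multiple of $2P$. There is a covariance $t$ with $t(0)=1$, vanishing for
$|k|\geq L$, such that $\|t\|_{4,L}\leq m^{-1/2}$ and, for all $n\geq2P$, with
$\ell=\min(n,L)$,
\begin{equation*}
\lambda_n(t)\leq\frac{\ell}{m},\qquad
\|t\|_{2,n}\geq\frac18\sqrt{\frac{\ell}{nm}}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $A=\{\pm4,\pm4^2,\ldots,\pm4^m\}$ and
\begin{equation*}
\rho(k)=\frac1{2m}\sum_{a\in A}e^{2\pi\mathrm{i}ak/P},\qquad
t(k)=\rho(k)\left(1-|k|/L\right)_+.
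\end{equation*}
The mean of $\rho^2$ over $P$ consecutive integers is $1/(2m)$. If the sum of
four elements of $A$ is divisible by $P$, it is zero. The terms of largest
modulus then cannot all have the same sign, so the four terms cancel in pairs.
The mean of $\rho^4$ is therefore at most $3/(2m)^2$, which gives
$\|t\|_{4,L}\leq m^{-1/2}$.

When $P$ divides $b$, the matrix $M_b(\rho)$ is $b/(2m)$ times an orthogonal
projection. Passing to principal submatrices, we see that $\rho$ is a
covariance and that $\lambda_b(\rho)\leq(b+P)/(2m)$ for every $b$. Now cut
$\mathbb{Z}$ into intervals of length $L$, with a uniformly random offset. Two
integers at distance $|k|$ lie in the same interval with probability
$(1-|k|/L)_+$. So $M_n(t)$ is an average of block-diagonal matrices whose
blocks are of the form $M_b(\rho)$ with $b\leq\min(n,L)$. Hence $t$ is a
covariance, and $\lambda_n(t)\leq\ell/m$ for $n\geq2P$.

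Finally, the range $0\leq k<\ell/2$ contains at least $\ell/(4P)$ disjoint runs
of $P$ consecutive integers. Thus
\begin{equation*}
n^2\|t\|_{2,n}^2\geq\sum_{0\leq k<\ell/2}(n-k)\,t(k)^2
\geq\frac n2\cdot\frac14\cdot\frac{\ell}{4P}\cdot\frac{P}{2m}
=\frac{n\ell}{64m},
\end{equation*}
which is the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
For $j\geq1$ take $m_j=4^j$, $P_j=4^{m_j+2}$ and $w_j=2^{-j}/P_j$. Then
$\sum_jw_j\leq1$ and $\sum_{l>j}w_l\leq2^{-j}w_j$. Choose positive multiples
$L_j$ of $2P_j$ growing so fast that $(2L_{j-1}/L_j)^{1/4}\leq2^{-j}w_j$ for
$j\geq2$. Let $t_j$ be given by Lemma \ref{block} for $(m_j,L_j)$, and set
\begin{equation*}
r=\sum_{j\geq1}w_jt_j,\qquad r_Z=r/r(0).
\end{equation*}
The trace of a product of two positive semidefinite matrices is non-negative,
so $\|r\|_{2,n}\geq w_j\|t_j\|_{2,n}$ for all $j$ and $n$.

\emph{The fourth cumulant tends to zero.} By (\ref{quadratic}) and
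$\tr R^4\leq\lambda^2s_2$,
\begin{equation*}
\sqrt{\kappa_4(F_{f_2,n})/12}\leq\frac{\lambda_n(r)}{n\|r\|_{2,n}}
\leq\sum_{j\geq1}\frac{w_j\lambda_n(t_j)}{n\|r\|_{2,n}}.
\end{equation*}
If $n\geq2P_j$, Lemma \ref{block} bounds the $j$th term by
$8\cdot2^{-j}\sqrt{\min(1,L_j/n)}$. If $n<2P_j$, that term is at most
$w_jn/r(0)\leq2^{1-j}/r(0)$. The series tends to $0$ by dominated convergence.

\emph{The third moment of $F_{H_4,n}$ does not tend to zero.} Take $n=L_j$ with
$j\geq2$. The sequence $\sum_{l<j}w_lt_l$ is bounded by $1$ and vanishes for
$|k|\geq L_{j-1}$. Minkowski's inequality and Lemma \ref{block} therefore give
\begin{equation}
\|r\|_{4,n}\leq(2L_{j-1}/L_j)^{1/4}+2^{-j}w_j+\sum_{l>j}w_l
\leq3\cdot2^{-j}w_j\leq24\,\|r\|_{2,n}.  \label{flat}
\end{equation}
Let $B$ be the matrix with entries $(R_{ab})^2$. It is the covariance matrix of
$H_2(X)/\sqrt2$, and testing it on a constant vector shows that its largest
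eigenvalue is at least $s_2/n$. Hence $\tr B^3\geq(s_2/n)^3$. The generating
function $e^{yx-y^2/2}=\sum_kH_k(x)y^k/k!$ gives
\begin{equation*}
E[H_4(X_a)H_4(X_b)H_4(X_c)]=1728\,B_{ab}B_{bc}B_{ca}.
\end{equation*}
Consequently, by (\ref{flat}),
\begin{equation*}
E[F_{H_4,n}^3]=\frac{1728\tr B^3}{(24s_4)^{3/2}}
\geq\frac{(s_2/n)^3}{s_4^{3/2}}
=\left(\frac{\|r\|_{2,n}}{\|r\|_{4,n}}\right)^6\geq24^{-6}.
\end{equation*}
On the other hand, a variable of unit variance in the fourth Wiener chaos has
fourth moment at most $3^8$ (hypercontractivity,
\cite[Corollary 2.8.14]{NP-book}). The cubes $F_{H_4,n}^3$ are thus uniformly
integrable, and convergence in law to $N$ would force $E[F_{H_4,n}^3]\to0$.
This contradicts the last display.
\end{proof}

\end{document}
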